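\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B^n}
\newcommand{\dbar}{\bar\partial}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[csc Bergman metrics are Einstein: a short proof]
{A short proof that csc Bergman metrics are Einstein on pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Liu proved that a Bergman metric of constant scalar curvature on a
pseudoconvex domain in $\C^n$, $n\ge3$, is K\"ahler--Einstein, provided the
boundary has one smooth strongly pseudoconvex point. We give a proof that
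needs no Carleman estimate. Comparison with a Reinhardt subdomain of the ball
shows that, in a spherical chart, the Bergman invariant is real analytic
across the boundary. Its Taylor series then gives the theorem.
\end{abstract}

\maketitle

\section{Bergman metrics of constant scalar curvature}

Let $\Omega\subset\C^n$ be a pseudoconvex domain, bounded or not. We denote by
$A^2(\Omega)$ its Bergman space and by $K_\Omega(z,w)$ its Bergman kernel, and
we abbreviate $K_\Omega(z,z)$ to $K_\Omega(z)$. For a function $u$, let $u''$
be the matrix $(\partial^2u/\partial z_i\partial\bar z_j)$. On the set
$\{K_\Omega>0\}$ put
\[
 g_\Omega=(\log K_\Omega)'',\qquad
 J_\Omega=\frac{\det g_\Omega}{K_\Omega}.
\]
The matrix $g_\Omega$ is positive semidefinite, and it defines the Bergman
metric on the open set $\Omega^*$ where it is definite. The function $J_\Omega$
is a biholomorphic invariant. For the unit ball $\B$ it equals
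$c_n=(n+1)^n\pi^n/n!$.

On $\Omega^*$, the Laplacian, the Ricci tensor and the scalar curvature are
\[
 \Delta u=\tr(g_\Omega^{-1}u''),\qquad
 \mathrm{Ric}=-(\log\det g_\Omega)'',\qquad
 S_\Omega=\tr(g_\Omega^{-1}\mathrm{Ric}).
\]
Directly from the definitions,
\begin{equation}\label{eq:basic}
 \mathrm{Ric}+g_\Omega=-(\log J_\Omega)'',\qquad
 S_\Omega+n=-\Delta\log J_\Omega .
\end{equation}
The metric is called csc if $S_\Omega$ is constant on $\Omega^*$. Our aim is a
short proof of the following theorem of Li and Liu \cite{LL26}.

\begin{theorem}\label{main}
Let $n\ge3$, and let $\Omega\subset\C^n$ be a possibly unbounded pseudoconvex
domain whose boundary is smooth and strongly pseudoconvex near a point $p$. If
the Bergman metric of $\Omega$ is csc, then it is K\"ahler--Einstein. More
precisely, $\Omega^*=\{K_\Omega>0\}$, and on this set $J_\Omega=c_n$ and
$\mathrm{Ric}=-g_\Omega$.
\end{theorem}

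On a smoothly bounded domain, a boundary point farthest from the origin is
strongly pseudoconvex. This gives

\begin{corollary}
A csc Bergman metric on a smoothly bounded pseudoconvex domain in $\C^n$,
$n\ge3$, is K\"ahler--Einstein.
\end{corollary}

\begin{remark}
The argument also covers $n=2$ when $p$ is assumed to be spherical, a case
noted in \cite{LL26}. Ebenfelt and Ganguly \cite{EG26} treat $n=2$ without this
assumption, and also extremal metrics. We do not reprove those extensions.
\end{remark}

Sha introduced the use of \eqref{eq:basic} in this problem and settled the case
of bounded strongly pseudoconvex domains (see \cite[Section~1]{EG26}). Under
the hypotheses of Theorem~\ref{main}, Huang and Li \cite{HL26} showed that $p$
is spherical. The two existing proofs of the theorem, in \cite{LL26} and
\cite{EG26}, both use the localization theorem of Hsiao, Huang and Li
\cite{HHL26} and show that $J_\Omega-c_n$ vanishes to infinite order at the
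boundary. They then prove unique continuation from the boundary for the
degenerate operator $\Delta$. Li and Liu do so with the half-ball method and
Carleman estimate of Biquard and Herzlich \cite{BH14}. Ebenfelt and Ganguly
construct a localized weight for H\"ormander's Carleman estimate. It is pointed
out in \cite{LL26}, following an early version of \cite{HL26}, that for
\emph{real analytic} boundaries a theorem of Bell \cite{Be87} makes this last
step unnecessary.

We show that it is unnecessary for smooth boundaries too. Our proof has two
steps. In Section~\ref{sec:sph} we write the difference of the Bergman kernels
of two nested domains as a squared norm (Lemma~\ref{lem:compare}), and we
recover from this the sphericity theorem of \cite{HL26}.
Section~\ref{sec:an} contains the new point. After an automorphism of the ball,
a spherical chart is defined on the whole Reinhardt domain
$D=\B\cap\{|z_n|<1/2\}$. Comparing both $\Omega$ and $\B$ with $D$, whose
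kernel is a power series, shows that $J_\Omega$ is real analytic across the
sphere in this chart.

The results we quote are classical: H\"ormander's $L^2$ estimate and, only for
sphericity, theorems of Kerzman, Fefferman, Christoffers, Chern--Moser and
Lewy. No result of \cite{Be87,BH14,EG26,HHL26,HL26,LL26} is used.

\section{Sphericity near a strongly pseudoconvex boundary point}\label{sec:sph}

Let $e_1,\dots,e_n$ be the standard basis of $\C^n$. We call
$p\in\partial\Omega$ \emph{spherical} if there is a diffeomorphism $\Phi$ from a
neighborhood $V$ of $e_n$ onto a neighborhood of $p$, with $\Phi(e_n)=p$, that
maps $V\cap\B$ biholomorphically onto $\Phi(V)\cap\Omega$. By Lewy's extension
theorem \cite[Chapter~14]{Bo91}, a smooth strongly pseudoconvex point is
spherical as soon as $\partial\Omega$ is CR diffeomorphic, near that point, to a
piece of $\partial\B$.

\begin{theorem}[Huang--Li \cite{HL26}]\label{thm:sph}
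Under the hypotheses of Theorem~\ref{main}, the point $p$ is spherical.
\end{theorem}

We deduce this from two lemmas, both of which are used again in
Section~\ref{sec:an}.

\subsection{The difference of two Bergman kernels}

Cutting off and solving $\dbar$ with a bounded weight is the usual way to
localize, and is also the starting point of \cite{HHL26}. We combine it with
Pythagoras' theorem.

\begin{lemma}\label{lem:compare}
Let $G\subset M$ be domains in $\C^n$ with $M$ pseudoconvex, and let
$Y\subset G$ be open. Suppose that there are
\begin{enumerate}
\item[(i)] a bounded smooth plurisubharmonic function $\varphi$ on $M$ with
$\varphi''\ge I$ on $G$;
\item[(ii)] a smooth function $\chi:M\to[0,1]$ with bounded gradient, equal to
$1$ on $G\setminus Y$, whose support in $M$ is contained in $G$.
\end{enumerate}
Then there is a bounded linear operator $T:L^2(Y)\to L^2(M)$ such that
\begin{equation}\label{eq:compare}
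 K_G(w)-K_M(w)=\bigl\|T\bigl(K_G(\cdot,w)|_Y\bigr)\bigr\|^2,\qquad w\in G.
\end{equation}
\end{lemma}

\begin{proof}
We use H\"ormander's estimate \cite[Lemma~4.4.1]{Ho90}: if $\psi\in C^2(M)$
satisfies $\psi''\ge cI$ with $c$ positive and continuous, then for each
$\dbar$-closed $(0,1)$-form $\alpha\in L^2(M,e^{-\psi})$ there is a solution of
$\dbar u=\alpha$ with
$\int|u|^2e^{-\psi}\le2\int c^{-1}|\alpha|^2e^{-\psi}$, provided the right side
is finite. Take $\psi=\varphi+\varepsilon|z|^2$, let $c$ be the least
eigenvalue of $\psi''$, and pass to a weak limit as $\varepsilon\to0$. By (i),
every closed $\alpha\in L^2(M)$ that vanishes outside $G$ equals $\dbar u$ for
some $u$ with $\|u\|\le C\|\alpha\|$.

Let $P$ be the Bergman projection of $M$. Let $h\in A^2(G)$, extended by zero to
$M$. By (ii), $\chi h$ is smooth on $M$, and $\dbar(\chi h)=h\,\dbar\chi$
vanishes outside $Y$. Solve $\dbar u=h\,\dbar\chi$ as above. Then
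$\chi h-u\in A^2(M)$, and so
\[
 \|h-Ph\|\le\|(1-\chi)h+u\|\le C'\|h\|_{L^2(Y)}.
\]
Thus $h|_Y\mapsto h-Ph$ is well defined and bounded on a subspace of $L^2(Y)$.
Define $T$ by extending it continuously to the closure of this subspace, and by
zero on the orthogonal complement.

Now take $h=K_G(\cdot,w)$. For all $F\in A^2(M)$ we have
$\langle F,h\rangle=F(w)$, so $Ph=K_M(\cdot,w)$. Hence
$\|h-Ph\|^2=\|h\|^2-\|Ph\|^2=K_G(w)-K_M(w)$.
\end{proof}

\begin{remark}\label{rem:weight}
A strongly pseudoconvex point $p\in\partial\Omega$ has a neighborhood $U$ such
that \textup{(i)} holds for $M=\Omega$ and every $G\subset\Omega\cap U$.
\end{remark}

To see this, take a strictly plurisubharmonic defining function $\rho$,
negative in $\Omega$, near the closure of a small ball $U_0$ centered at $p$.
For small $\varepsilon>0$, the function $\sigma=\rho-\varepsilon|z-p|^2$ is
strictly plurisubharmonic on $U_0$, vanishes at $p$, and is at most
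$-2\delta<0$ on $\overline\Omega\cap\partial U_0$. Choose a smooth convex
function $\gamma$ that vanishes on $(-\infty,-\delta]$ and has $\gamma'>0$
elsewhere. Let $\varphi$ be a large multiple of $\gamma\circ\sigma$ on
$\Omega\cap U_0$, and zero on the rest of $\Omega$.

\subsection{The leading term of the Bergman invariant}

Let $r$ be a smooth defining function, positive inside, of a strongly
pseudoconvex boundary patch. We write $u=O(r^m)$ if $u$ is smooth for $r>0$ and
$r^{-m}X_1\cdots X_lu$ is bounded near the boundary point under consideration,
for all $l\ge0$ and all smooth vector fields $X_j$ tangent to $\{r=0\}$. Orders
add under multiplication, and $r^{m+1}\log r=O(r^m)$. If $u=O(r^m)$ with
$m\ge1$ and $F$ is smooth near $0$, then $F(u)=F(0)+F'(0)u+O(r^{2m})$. The same
holds for matrix-valued $u$.

Let $d$ be the column vector $(\partial r/\partial z_i)$. Fefferman's
Monge--Amp\`ere operator is
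\[
 \cJ(r)=(-1)^n\det N,\qquad N=\begin{pmatrix}r&d^*\\ d&r''\end{pmatrix}.
\]
It is positive near the boundary by strong pseudoconvexity, and
$\cJ(1-|z|^2)=1$. The next lemma is the standard indicial computation; compare
\cite{Eng08,HK97,HL26,LL26}. For $k=2$, part (a) is the formula of Martin used
in \cite{HL26}.

\begin{lemma}\label{lem:indicial}
Let $K=\frac{n!}{\pi^n}r^{-n-1}e^v$, where $v=ar^k+O(r^{k+1})$ is real, $k\ge1$,
and $a$ is smooth up to the boundary. Then $g=(\log K)''$ is positive definite
near the boundary, and $f=\log\bigl(\det g/(c_nK)\bigr)$ has the following
properties.
\begin{enumerate}
\item[(a)] We have
\[
 f=\log\cJ(r)+\frac{(k+1)(k-n-1)}{n+1}\,ar^k+O(r^{k+1}).
\]
If $r$ and $v$ are real analytic across the boundary, so is $f$.
\item[(b)] Suppose that $g$ has constant scalar curvature and that
$f=br^m+O(r^{m+1})$, with $b$ smooth up to the boundary, $m\ge1$ and $m\ne n$.
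Then $b=0$ on the boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $H=-(\log r)''=r^{-2}dd^*-r^{-1}r''$ is positive definite near the
boundary. The Schur complement of the entry $r$ in $N$ is $-rH$. Therefore
\[
 \det H=r^{-n-1}\cJ(r),\qquad
 N^{-1}=\begin{pmatrix}\kappa&\xi^*\\ \xi&B\end{pmatrix},\qquad H^{-1}=-rB,
\]
where $\kappa$, $\xi$ and $B=B^*$ are smooth up to the boundary. The equation
$N^{-1}N=I$ gives
\begin{equation}\label{eq:inverse}
 Bd=-r\xi,\qquad d^*\xi=1-\kappa r,\qquad \tr(Br'')=n-1+\kappa r .
\end{equation}

Put $Au=H^{-1}u''=-rBu''$ and $L_i=\sum_lB_{il}\,\partial/\partial z_l$. By
\eqref{eq:inverse}, $L_ir=-r\xi_i$, so the $(i,j)$ entry of $Au$ is
$-(L_i+\xi_i)(r\,\partial u/\partial\bar z_j)$. The fields $L_i$ and
$r\,\partial/\partial\bar z_j$ are tangent to the boundary. Hence $u=O(r^m)$
implies $Au=O(r^m)$. For real $b$, smooth up to the boundary, and
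$\beta=(\partial b/\partial z_i)$, we have
\[
 (br^m)''=m(m-1)br^{m-2}dd^*+mr^{m-1}(br''+d\beta^*+\beta d^*)+r^mb''.
\]
Multiply by $-rB$, take the trace and use \eqref{eq:inverse}. The first term
contributes $m(m-1)br^m$, the term with $r''$ contributes $-m(n-1)br^m$, and
everything else is $O(r^{m+1})$. Thus
\begin{equation}\label{eq:trace}
 \tr A\bigl(br^m+O(r^{m+1})\bigr)=m(m-n)br^m+O(r^{m+1}).
\end{equation}

Now $g=(n+1)H\bigl(I+\frac{Av}{n+1}\bigr)$ with $Av=O(r^k)$. So $g$ is positive
definite near the boundary, and
\[
 f=\log\cJ(r)+\log\det\Bigl(I+\frac{Av}{n+1}\Bigr)-v .
\]
The middle term is $\frac1{n+1}\tr Av+O(r^{2k})$, and \eqref{eq:trace} gives the
expansion in (a). If $r$ is real analytic, so are the coefficients of $A$, and
the last assertion of (a) follows.

For (b), let $S$ be the scalar curvature of $g$. As in \eqref{eq:basic},
\[
 -(S+n)=\Delta f=\frac1{n+1}\tr\Bigl[\Bigl(I+\frac{Av}{n+1}\Bigr)^{-1}Af\Bigr]
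 =\frac{m(m-n)}{n+1}\,br^m+O(r^{m+1}).
\]
The left side is constant and the right side tends to zero, so both vanish.
Divide by $r^m$ and let $r\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sph}}

With $U$ as in Remark~\ref{rem:weight}, choose a smoothly bounded strongly
pseudoconvex domain $G\subset\Omega\cap U$ that agrees with $\Omega$ in a
neighborhood $U'$ of $p$. We use three classical facts.
\begin{enumerate}
\item $K_G(z,w)$ is smooth on $\overline G\times\overline G$ away from the
boundary diagonal \cite{Ke72}.
\item $G$ has a defining function $r$ with $\cJ(r)=1+O(r^{n+1})$ \cite{Fe76}.
For this $r$,
\[
 K_G=\frac{n!}{\pi^n}\Bigl(\frac{1+ar^2}{r^{n+1}}+\ell\log r\Bigr),
 \qquad a,\ell\in C^\infty(\overline G),
\]
and, as $n\ge3$, the boundary zeros of $a$ are exactly the points where the
Chern--Moser curvature tensor vanishes. The expansion is Fefferman's
\cite{Fe74}, and the coefficient was computed by Christoffers; see \cite{Gr87},
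\cite{HK97} and \cite[Proposition~2.1]{HX21}.
\item For $n\ge3$, a strongly pseudoconvex hypersurface on which this tensor
vanishes is locally CR diffeomorphic to $\partial\B$ \cite{CM74}.
\end{enumerate}

Take $\chi\in C_c^\infty(U')$ with $0\le\chi\le1$ and $\chi=1$ near $p$. Apply
Lemma~\ref{lem:compare} to $G\subset\Omega$ with $Y=G\cap\{\chi<1\}$. Since
$p\notin\overline Y$, fact (1) shows that $w\mapsto K_G(\cdot,w)|_Y\in L^2(Y)$
is smooth up to the boundary near $p$. By \eqref{eq:compare}, so is
$K_G-K_\Omega$. Fact (2) and $n\ge3$ now give
\[
 K_\Omega=\frac{n!}{\pi^n}r^{-n-1}e^v,\qquad v=ar^2+O(r^3).
\]
By Lemma~\ref{lem:indicial}, $\Omega^*$ contains a one-sided neighborhood of
$p$, and there
\[
 \log(J_\Omega/c_n)=-\frac{3(n-1)}{n+1}\,ar^2+O(r^3).
\]
Since $2\ne n$, part (b) of the lemma gives $a=0$ on $\partial\Omega$ near $p$.
By (2) and (3), $p$ is spherical.\qed

\section{Real analyticity near spherical boundary points}\label{sec:an}

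From now on,
\[
 D=\{z\in\B:|z_n|<\tfrac12\},\qquad Y=\{z\in D:|z_n|>\tfrac14\}.
\]
The domain $D$ agrees with $\B$ near $e_1$. The following theorem takes the
place of boundary unique continuation. It involves no curvature assumption.

\begin{theorem}\label{thm:an}
Let $\Omega\subset\C^n$, $n\ge2$, be a pseudoconvex domain with a spherical
boundary point $p$. There is a biholomorphism $\Phi$ from $D$ onto a subdomain
of $\Omega$ such that, with
\[
 \widetilde K(w)=K_\Omega(\Phi(w))\,|\det\Phi'(w)|^2,
\]
the difference $\widetilde K-K_{\B}$ extends real analytically to a
neighborhood of $e_1$ in $\C^n$.
\end{theorem}

\subsection{Comparison with a Reinhardt domain}

\begin{proof}[Proof of Theorem~\ref{thm:an}]
Let $U$ be as in Remark~\ref{rem:weight}. As $t\nearrow1$, the ball
automorphisms
\[
 \tau_t(z',z_n)=\frac{\bigl(\sqrt{1-t^2}\,z',\ z_n+t\bigr)}{1+tz_n}
\]
converge to the constant $e_n$ uniformly on $\overline D$. Compose the chart in
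the definition of a spherical point with $\tau_t$, for $t$ close to $1$. We
obtain a diffeomorphism $\Phi$ from a neighborhood of $\overline D$ into $U$.
It maps $D$ biholomorphically onto a domain $G\subset\Omega\cap U$, and it maps
$\overline D\cap\partial\B$ into $\partial\Omega$.

Let $\chi_0:\C^n\to[0,1]$ be a smooth function of $|z_n|$, equal to $1$ for
$|z_n|\le\frac14$ and to $0$ for $|z_n|\ge\frac13$. Write
$k_w=K_D(\cdot,w)|_Y$. Lemma~\ref{lem:compare} for $D\subset\B$, with
$\varphi=|z|^2$ and $\chi=\chi_0$, gives a bounded operator $T_0$ such that
\begin{equation}\label{eq:ball}
 K_D(w)-K_{\B}(w)=\|T_0k_w\|^2,\qquad w\in D.
\end{equation}

Next let $\chi=\chi_0\circ\Phi^{-1}$ on $G$ and $\chi=0$ on $\Omega\setminus G$.
This function vanishes outside the compact set
$\Phi(\overline{\B}\cap\{|z_n|\le\frac13\})$, whose intersection with $\Omega$
lies in $G$. So $\chi$ is smooth on $\Omega$, has bounded gradient, and has
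support in $G$. Lemma~\ref{lem:compare} therefore applies to $G\subset\Omega$
and the open set $\Phi(Y)$. Let $T$ be the operator it provides. By the
transformation law for Bergman kernels, the unitary map
\[
 L^2(Y)\to L^2(\Phi(Y)),\qquad h\mapsto(h/\det\Phi')\circ\Phi^{-1},
\]
sends $k_w$ to $\overline{\det\Phi'(w)}\,K_G(\cdot,\Phi(w))|_{\Phi(Y)}$. Let
$T_1$ be this map followed by $T$. Multiplying \eqref{eq:compare} at $\Phi(w)$
by $|\det\Phi'(w)|^2$, we get
\begin{equation}\label{eq:omega}
 K_D(w)-\widetilde K(w)=\|T_1k_w\|^2,\qquad w\in D.
\end{equation}
Subtracting \eqref{eq:omega} from \eqref{eq:ball} gives
\begin{equation}\label{eq:difference}
 \widetilde K(w)-K_{\B}(w)=\|T_0k_w\|^2-\|T_1k_w\|^2 .
\end{equation}

It remains to continue $k_w$ past $e_1$. We use the symmetry of $D$, a device
familiar from the theory of circular domains \cite{Be82}. Since $D$ is a
bounded complete Reinhardt domain, the monomials form an orthogonal basis of
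$A^2(D)$, and
\[
 K_D(z,w)=\sum_\alpha\lambda_\alpha z^\alpha\bar w^\alpha,\qquad
 \lambda_\alpha=\|z^\alpha\|_{L^2(D)}^{-2}>0 .
\]
Every $z\in Y$ satisfies $|z_1|<\sqrt{15}/4<1$. Fix a point $x\in D$ with
positive coordinates and $x_1^2>\sqrt{15}/4$. If $W$ is a small enough
neighborhood of $e_1$ in $\C^n$, then
\[
 |z_jw_j|\le x_j^2\qquad(z\in Y,\ w\in W,\ 1\le j\le n).
\]
On $Y\times W$ the series is thus dominated termwise by
$\sum\lambda_\alpha x^{2\alpha}=K_D(x)<\infty$. It follows that $w\mapsto k_w$
extends to an antiholomorphic map $W\to L^2(Y)$. For $i=0,1$, the function
$\langle T_ik_w,T_ik_\zeta\rangle$ is then holomorphic in $(\zeta,\bar w)$ for
$\zeta,w\in W$. Setting $\zeta=w$ shows that the right side of
\eqref{eq:difference} is real analytic on $W$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

By Theorem~\ref{thm:sph}, $p$ is spherical. Take $\Phi$ and $\widetilde K$ from
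Theorem~\ref{thm:an}, and let $r=1-|w|^2$. Then
$K_{\B}=\frac{n!}{\pi^n}r^{-n-1}$, and $E=\widetilde K-K_{\B}$ is real analytic
near $e_1$. Hence
\[
 \widetilde K=\frac{n!}{\pi^n}r^{-n-1}e^v,\qquad
 v=\log\Bigl(1+\frac{\pi^n}{n!}r^{n+1}E\Bigr),
\]
and $v$ is $r^{n+1}$ times a real analytic function near $e_1$. The metric
$(\log\widetilde K)''$ is $\Phi^*g_\Omega$, so it has constant scalar
curvature. The function $f$ of Lemma~\ref{lem:indicial} is
$\log(J_\Omega/c_n)\circ\Phi$. Part (a) of that lemma, with $k=n+1$ and
$\cJ(r)=1$, shows that $f$ is real analytic in a full neighborhood of $e_1$ and
that $f=O(r^{n+2})$.

Suppose that $f$ is not identically zero near $e_1$. Expand it in real analytic
coordinates, one of which is $r$. We get $f=br^m$ with $m\ge n+2$, where $b$ is
real analytic and does not vanish identically on the sphere near $e_1$. This
contradicts Lemma~\ref{lem:indicial}(b). Therefore $J_\Omega=c_n$ on a nonempty
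open subset of $\Omega$.

The set $\{K_\Omega=0\}$ is the common zero set of $A^2(\Omega)$, a proper
complex analytic subset of $\Omega$. Its complement is therefore connected.
Since $J_\Omega$ is real analytic there, $J_\Omega=c_n$ on all of
$\{K_\Omega>0\}$. On this set $g_\Omega$ is positive semidefinite with
determinant $c_nK_\Omega>0$, so $\Omega^*=\{K_\Omega>0\}$. Finally,
\eqref{eq:basic} gives $\mathrm{Ric}=-g_\Omega$.\qed

\begin{thebibliography}{HHL26}

\bibitem[Be82]{Be82} S. Bell, \emph{Proper holomorphic mappings between
circular domains}, Comment. Math. Helv. 57 (1982), 532--538.

\bibitem[Be87]{Be87} S. Bell, \emph{Extendibility of the Bergman kernel
function}, Complex Analysis II, Lecture Notes in Math. 1276, Springer, 1987,
33--41.

\bibitem[BH14]{BH14} O. Biquard and M. Herzlich, \emph{Analyse sur un
demi-espace hyperbolique et poly-homog\'en\'eit\'e locale}, Calc. Var. Partial
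Differential Equations 51 (2014), 813--848.

\bibitem[Bo91]{Bo91} A. Boggess, \emph{CR Manifolds and the Tangential
Cauchy--Riemann Complex}, CRC Press, 1991.

\bibitem[CM74]{CM74} S. S. Chern and J. K. Moser, \emph{Real hypersurfaces in
complex manifolds}, Acta Math. 133 (1974), 219--271.

\bibitem[EG26]{EG26} P. Ebenfelt and S. Ganguly, \emph{Rigidity of extremal and
cscK Bergman metrics on pseudoconvex domains}, arXiv:2610.04590.

\bibitem[Eng08]{Eng08} M. Engli\v s, \emph{Boundary behaviour of the Bergman
invariant and related quantities}, Monatsh. Math. 154 (2008), 19--37.

\bibitem[Fe74]{Fe74} C. Fefferman, \emph{The Bergman kernel and biholomorphic
mappings of pseudoconvex domains}, Invent. Math. 26 (1974), 1--65.

\bibitem[Fe76]{Fe76} C. Fefferman, \emph{Monge--Amp\`ere equations, the Bergman
kernel, and geometry of pseudoconvex domains}, Ann. of Math. 103 (1976),
395--416.

\bibitem[Gr87]{Gr87} C. R. Graham, \emph{Scalar boundary invariants and the
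Bergman kernel}, Complex Analysis II, Lecture Notes in Math. 1276, Springer,
1987, 108--135.

\bibitem[HK97]{HK97} K. Hirachi and G. Komatsu, \emph{Invariant theory of the
Bergman kernel}, Adv. Stud. Pure Math. 25 (1997), 167--220.

\bibitem[Ho90]{Ho90} L. H\"ormander, \emph{An Introduction to Complex Analysis
in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem[HHL26]{HHL26} C.-Y. Hsiao, X. Huang and X. Li, \emph{Localization of
Bergman kernels and the Cheng--Yau conjecture on real analytic pseudoconvex
domains}, arXiv:2604.05542.

\bibitem[HL26]{HL26} X. Huang and X. Li, \emph{A note on csc Bergman metric},
arXiv:2606.01319.

\bibitem[HX21]{HX21} X. Huang and M. Xiao, \emph{Bergman--Einstein metrics, a
generalization of Kerner's theorem and Stein spaces with spherical boundaries},
J. Reine Angew. Math. 770 (2021), 183--203.

\bibitem[Ke72]{Ke72} N. Kerzman, \emph{The Bergman kernel function.
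Differentiability at the boundary}, Math. Ann. 195 (1972), 149--158.

\bibitem[LL26]{LL26} X. Li and T. Liu, \emph{CSC Bergman metrics are Einstein on
pseudoconvex domains}, arXiv:2609.24853.

\end{thebibliography}
\end{document}
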